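# A short construction of a unimodular triangulation with no point-stationary circle packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khezeli proved that some bounded-degree, CP-parabolic, unimodular triangulation has no point-stationary circle packing. We give a short elementary proof. The example is a self-similar nest of icosahedra, and the argument consists of the Ring Lemma, a comparison of areas, and one mass transport. A variant has maximum degree 7, which is optimal.

## 1. Introduction

Benjamini and Timár [BT] asked whether every amenable unimodular planar graph has an invariant circle packing in the Euclidean plane. Khezeli [K] showed that the answer is no. His main theorem [K, Theorem 1.2] rules out even point-stationary packings. We give a new proof of it, with an explicit degree bound.

**Theorem.** *There is a unimodular one-ended triangulation $(G,o)$, with all degrees at most $8$, that is almost surely CP-parabolic and has no point-stationary circle packing.*

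The Palm version of an invariant packing is point-stationary (see [LT]). Hence $(G,o)$ has no invariant circle packing either, which is [K, Theorem 1.1].

**Previous proofs.** The only proofs I know of the point-stationary statement are the two in [K]. Both use the uniqueness theorem for infinite circle packings and a reflection symmetry to force a family of circles to touch a common line.

- The first is built on an eternal Galton–Watson tree. It compares ergodic averages of radii along the generations, and then shows that no generation can be selected equivariantly.
- The second uses a central limit theorem for products of random matrices, together with positivity of the limiting variance.

In the arXiv version of [K], whose numbering I follow, both arguments are carried out for graphs of unbounded degree. A bounded-degree modification of the first is outlined in a remark.

**What is new.** The proof below needs no uniqueness theorem, symmetry, ergodic theorem, branching process or central limit theorem. The degrees are bounded from the start. Section 4 shows that the same proof gives the optimal degree bound 7, and that it rules out all point-stationary straight-line drawings with angles bounded below.

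The idea is that a disc nested $d$ levels deep has relative size between $e^{-Cd}$ and $e^{-cd}$. We build arbitrarily large pieces in which a fixed fraction of the vertices lie many times deeper than another fixed fraction. No choice of scale can give both groups radii of order one.

**Credit.** Gluing copies of a triangulated sphere along a self-similar tree is a construction of Benjamini and Schramm [BS, §3.3], who used it to obtain non-integer growth exponents. That widely spread radii in finite pieces obstruct point-stationarity is an idea from [K, §5]. Everything we need from these two ideas is proved below.

## 2. Definitions and two classical facts

A *triangulation* is a simple graph that divides the plane into a locally finite family of triangular faces. Such a graph is infinite and one-ended.

A *circle packing* of a triangulation assigns to each vertex $v$ a disc of radius $r(v)\in(0,\infty)$. The discs have disjoint interiors, and two are tangent exactly when their vertices are adjacent. As in [K], packings respect the plane structure: joining the centres of tangent discs redraws the graph with the same faces, now straight triangles. (Section 4.1 shows that this convention loses nothing.) The *area* of a 3-cycle is the area of the triangle spanned by its three centres.

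A random rooted graph $(G,o)$ is *unimodular* [AL] if
$$
\mathbb E\sum_v g(G,o,v)=\mathbb E\sum_v g(G,v,o) \tag{MTP}
$$
for every measurable, isomorphism-invariant $g\ge 0$. A *point-stationary circle packing* of $(G,o)$ is a random packing $P$, with a disc centred at the origin, such that:

- its tangency graph, rooted at that disc, has the law of $(G,o)$;
- (MTP) holds for every measurable, translation-invariant $g(P,u,v)\ge0$.

The proof of the Theorem quotes two results.

**Ring Lemma** [RS]. *There is a constant $K>1$ such that, in any circle packing of a triangulation with degrees at most $8$, the radii of tangent discs have ratio at most $K$.*

**He–Schramm dichotomy** [HS]. *Every triangulation has a circle packing whose carrier (the union of the discs and the interstices between them) is either the plane or the open unit disc. Only one of the two cases occurs.*

The triangulation is called *CP-parabolic* in the first case. We use the dichotomy only to identify the type of our example.

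## 3. Proof of the Theorem

### Step 1. The finite pieces

Let $H_0$ be the icosahedron, drawn in the plane. Choose two bounded faces, called *holes*, so that the two holes and the outer face are pairwise vertex-disjoint. (Three such faces exist. Label the poles $p,q$ and the adjacent pentagons $(a_i)$, $(b_i)$, with $a_i$ adjacent to $b_i$ and $b_{i+1}$. Take $pa_0a_1$, $qb_0b_1$ and $a_2a_3b_3$.)

Build $H_{n+1}$ from three copies of $H_n$, called *outer*, *open* and *sealed*:

> Glue the open copy and the sealed copy, along their boundary triangles, into the two holes of the outer copy. The holes of $H_{n+1}$ are the two holes of the open copy.

The gluings are fixed once and for all. Each $H_n$ is a simple triangulated disc bounded by a triangle, and its holes do not meet its boundary. Let $V_n$ be its set of interior vertices. Then $V_{n+1}$ is the disjoint union of three copies of $V_n$.

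The graph $H_n$ consists of $3^n$ icosahedra. Each of them, except the outermost, fills one of the two original holes of another, its *parent*. The boundary and the holes of an icosahedron are pairwise disjoint, so each vertex lies in at most two icosahedra. Hence all degrees are at most $5+5-2=8$.

Give the outermost icosahedron *depth* $1$, and every other one the depth of its parent plus $1$. Each $v\in V_n$ is one of the nine interior vertices of exactly one icosahedron, and we give $v$ the depth of that icosahedron.

By induction, all depths in $H_n$ are at most $2^n$, and the holes of $H_n$ belong to an icosahedron of depth exactly $2^n$. Indeed, forming $H_{n+1}$ keeps the depths in the outer copy and adds $2^n$ to those in the other two. The same induction shows that, for $0\le j\le n$,
$$
\text{the fraction of vertices of $V_n$ with depth at most $2^j$ is } 3^{j-n}. \tag{1}
$$

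### Step 2. The unimodular triangulation

Let $\xi_0,\xi_1,\dots$ be independent and uniform on $\{\text{outer},\text{open},\text{sealed}\}$. Identify $H_n$ with the copy of type $\xi_n$ in $H_{n+1}$, and set $G=\bigcup_n H_n$. Independently, choose $o$ uniformly in $V_0$.

If $\xi_n=\text{sealed}$, then $H_n$ lies in the interior of $H_{n+1}$, and no face of $H_n$ is ever subdivided. Almost surely this happens infinitely often. So $G$ is an increasing union of finite triangulated discs, each in the interior of the next. It is therefore a one-ended triangulation, with degrees at most $8$. Moreover, $V_n\uparrow V(G)$, and the depth of $o$ in $H_n$ tends to infinity.

The position of $o$ in $H_n$ is determined by its position in $H_0$ and by $\xi_0,\dots,\xi_{n-1}$, and it is uniform on $V_n$. It is independent of $\xi_n,\xi_{n+1},\dots$, which determine how $H_n$ extends to $G$. Hence, for every $g$ as in (MTP),
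$$
\mathbb E\sum_{v\in V_n}g(G,o,v)=\frac1{|V_n|}\,\mathbb E\sum_{u,v\in V_n}g(G,u,v)=\mathbb E\sum_{v\in V_n}g(G,v,o).
$$
Monotone convergence gives (MTP), so $(G,o)$ is unimodular.

We also need copies of $H_n$ that can be recognised without knowing the $\xi_i$. An *$n$-block* is a 3-cycle of $G$ together with everything inside it, provided that this triangulated disc is isomorphic to $H_n$. If $\xi_n=\text{sealed}$, then $H_n$ itself is an $n$-block. Thus
$$
\mathbb P(o\text{ is an interior vertex of an $n$-block})\ge \tfrac13. \tag{2}
$$

*Distinct $n$-blocks have disjoint interiors.* Indeed, two 3-cycles in a simple plane graph cannot cross, because two common vertices force a common edge. So their insides are disjoint or nested. Nested $n$-blocks coincide, since they have the same number of faces.

### Step 3. Depth controls size

Fix any circle packing of $G$. Call $s(v)=\sqrt3\,r(v)^2$ the *size* of $v$, and put $\delta=K^{-6}$.

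**Lemma.** *If $v$ has depth $d$ in a block whose boundary has area $A$, then*
$$
\delta^{d}A\;\le\; s(v)\;\le\;\delta^{-1}(1-\delta)^{d-1}A. \tag{3}
$$

*Proof.* By Heron's formula, the centres of three mutually tangent discs of radii $a,b,c$ span area $\sqrt{abc(a+b+c)}$. This lies between the smallest and the largest of their three sizes. The icosahedron has diameter $3$, so the Ring Lemma gives:

> $(*)$ In any one icosahedron, the sizes of the vertices and the areas of the 3-cycles are all within a factor $\delta^{-1}$ of one another.

In particular, each of the two holes of an icosahedron takes up at least a fraction $\delta$ of the area of its boundary triangle. The two holes do not overlap, so each also takes up at most a fraction $1-\delta$. The boundary of an icosahedron of depth $d$ therefore has area between $\delta^{d-1}A$ and $(1-\delta)^{d-1}A$. One more application of $(*)$ gives (3). ∎

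Apply the upper bound in (3) to $v=o$ and the sealed blocks $H_n$. The depth of $o$ tends to infinity, so the areas of these blocks tend to infinity. Hence no packing of $G$ fits in the unit disc, and $G$ is CP-parabolic.

### Step 4. One mass transport

Suppose that $P$ is a point-stationary circle packing of $(G,o)$. Fix an integer $k\ge1$ such that
$$
(1-\delta)^{2^{k-1}}\le\delta/2 .
$$
Given $M>1$, call a vertex $v$ *bad* if $s(v)\notin[1/M,M]$. Choose $n\ge k$ so large that $m=2^{n-k}$ satisfies $\delta\,2^m>M^2$.

Consider an $n$-block whose boundary has area $A$. By (1) and (3), among its interior vertices:

- a fraction $3^{-k}$ have depth at most $m$, and hence size at least $\delta^mA$;
- a fraction $2/3$ have depth greater than $2^{n-1}=2^{k-1}m$, and hence size at most $\delta^{-1}(\delta/2)^mA$.

The ratio of these two bounds is $\delta\,2^m>M^2$. So, whatever $A$ is, one of the two groups consists entirely of bad vertices. Thus in every $n$-block at least a fraction $3^{-k}$ of the interior vertices are bad.

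Let each interior vertex of an $n$-block send mass $1/|V_n|$ to each bad interior vertex of that block. By (2), the expected mass sent by $o$ is at least $3^{-k-1}$. Only bad vertices receive mass, and each receives at most $1$, because $n$-blocks have disjoint interiors. By (MTP),
$$
\mathbb P\big(s(o)\notin[1/M,M]\big)\;\ge\;3^{-k-1}.
$$
The right side does not depend on $M$. The left side tends to $0$ as $M\to\infty$, since $0<s(o)<\infty$. This contradiction proves the Theorem. ∎

## 4. Complements

### 4.1. The convention on plane structure loses nothing

Suppose only that the tangency graph of $P$ is isomorphic to $G$ as an abstract graph, and draw $G$ by joining centres. Deleting the three vertices of a face $f$ leaves $G$ connected, since their other neighbours form a connected ring around $f$. So the remaining vertices are drawn either all inside or all outside the triangle of $f$.

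If they are outside for every $f$, then every face is drawn as an empty triangle, and $P$ respects the plane structure. Otherwise the centres form an infinite bounded set, which is not allowed for a point process.

Even if accumulation points were allowed, (MTP) would give the second case probability zero. In that case there are finitely many largest discs. Let every vertex divide a unit mass equally among them. The expected mass sent is the probability of this case, while the expected mass received is $0$ or $\infty$.

### 4.2. Degree 7 suffices and is optimal

Glue the icosahedron into the face of an octahedron opposite to its outer face, and use the result, with the same two holes, as $H_0$. Its boundary vertices have degree $4$, the three glued vertices have degree $7$, and all others have degree $5$. Filling a hole now creates vertices of degree $4+5-2=7$. The new $H_0$ has diameter at most $4$, so the proof applies with $\delta=K^{-8}$. **The Theorem therefore holds with all degrees at most 7.**

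The bound cannot be lowered to $6$. Every ergodic unimodular one-ended simple planar triangulation has $\mathbb E\deg(o)\ge6$ [AHNR, Theorem 1.1], and ergodic decomposition removes the ergodicity assumption. If all degrees are at most $6$, then almost surely all equal $6$. The graph is then the triangular lattice, whose packing by equal discs is point-stationary.

### 4.3. Circles are not essential

**For every $\theta>0$, the graph $(G,o)$ has no point-stationary straight-line drawing, respecting its plane structure, in which all angles of all faces are at least $\theta$.**

In such a drawing, let $s(v)$ be the squared length of the longest edge at $v$. By the sine rule, two sides of a face have ratio at most $1/\sin\theta$. Since degrees are bounded, all edges meeting a given icosahedron have comparable lengths, with a constant depending only on $\theta$.

A 3-cycle with longest side $L$ has area at most $L^2$. It also has area at least $\frac12L^2\sin^2\theta$, because it contains a face of $G$ along that side. So $(*)$ holds for some $\delta=\delta(\theta)\in(0,1)$, and the rest of Steps 3 and 4 applies unchanged.
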